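# Optimal approximation of improper priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bioche and Druilhet proved that every improper prior is a $q$-vague limit of proper priors. We determine the smallest mean posterior error that such an approximation can achieve, in total variation and in Kullback–Leibler divergence, and show that it is attained. We do the same for monotone approximations, and give a sharp bound on the cost of using truncations only. This yields necessary and sufficient conditions for a prior to be permissible. For location models we obtain an explicit criterion, which disproves a conjecture of Berger, Bernardo and Sun.

## 1. Setting and previous results

Let $\Theta$ be a locally compact, second countable Hausdorff space, and let $\nu$ be a Radon measure with $\nu(\Theta)=\infty$. The model is $P_\theta(dx)=f(x|\theta)\mu(dx)$, with $f$ jointly measurable and $\mu$ $\sigma$-finite. We assume that
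$$0<m(x):=\int f(x|\theta)\,\nu(d\theta)<\infty$$
for all $x$, after discarding a set that is null for every $P_\theta$. Write
$$Q_x=\frac{f(x|\cdot)\,\nu}{m(x)},\qquad M=m\mu,\qquad J(d\theta,dx)=\nu(d\theta)P_\theta(dx)=M(dx)Q_x(d\theta).$$
Thus $Q_x$ is the formal posterior. For a function $h$ of $\theta$ or of $(\theta,x)$, put $Qh(x)=\int h\,dQ_x$.

A proper prior $\pi$, with marginal $M_\pi$ and posterior $\pi_x$, has mean posterior errors
$$T(\pi)=\int d_{TV}(\pi_x,Q_x)\,M_\pi(dx),\qquad D(\pi)=\int \mathrm{KL}(\pi_x\|Q_x)\,M_\pi(dx),$$
where $0\le d_{TV}\le1$. The letter $L$ stands for either $T$ or $D$. Proper priors are always taken absolutely continuous with respect to $\nu$. For $D$ this is no restriction, since otherwise $D(\pi)=\infty$.

Let $\nu_B=\nu(\cdot\cap B)/\nu(B)$. An *exhaustion* is an increasing sequence of compact sets of positive measure whose union has $\nu$-null complement. A sequence $(\pi_n)$ of proper priors is

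- *$q$-vague* if $a_n\pi_n\to\nu$ vaguely for some $a_n>0$;
- *monotone* if $\pi_n=g_n\nu/\nu(g_n)$ with $0\le g_n\uparrow1$ $\nu$-a.e.;
- a *truncation sequence* if $\pi_n=\nu_{K_n}$ for an exhaustion $(K_n)$.

Each class contains the next. Let $L_q\le L_m\le L_t$ be the infima of $\liminf_n L(\pi_n)$ over the three classes.

The best previous results that I know are the following.

1. Bioche and Druilhet [1, Theorem 2.6] proved that $q$-vague sequences always exist. They also gave conditions for the posteriors to converge at each fixed $x$. These results do not control $T$ or $D$.

2. Berger, Bernardo and Sun [2] proved $\mathrm{KL}(\pi_{n,x}\|Q_x)\to0$ at each $x$ for truncations. This extends to monotone sequences [3], because $d\pi_{n,x}/dQ_x\le1/Qg_n(x)\to1$.

3. In [2], $\nu$ is called *permissible* if $D(\nu_{K_n})\to0$ for some compact sets $K_n\uparrow\Theta$. Theorem 2 there shows that the flat prior is permissible for a location density $f$ on $\mathbb R$ if $|t|^{1+\varepsilon}f(t)\to0$ at infinity for some $\varepsilon>0$. It is not permissible for one observation from $f(t)=t^{-1}(\log t)^{-2}1_{t>e}$. The authors raise the possibility of allowing approximations other than truncations. They also write: "we suspect that $\pi(\theta)=1$ is permissible for any location model having two or more independent observations."

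4. Druilhet and Saint Loubert Bié [3] call $\nu$ *TV-permissible*, or *KL-permissible*, if $T(\pi_n)\to0$, or $D(\pi_n)\to0$, along some monotone sequence. Their main theorem is a necessary condition: both properties exclude *strong inconsistency*. This means the existence of $0\le\varphi\le1$ with $\inf_\theta E_\theta\varphi(\theta,X)>\sup_xQ\varphi(x)$.

5. For total variation, Stone [4] treated invariant models. Heath and Sudderth [5] related coherence to approximation by priors that need not converge to $\nu$. Berti and Rigo [6] studied coherence through finitely additive priors that vanish on sets of finite $\nu$-measure.

## 2. New results

Put $\eta(p)=-p\log p$ and, for $\nu(B)<\infty$,
$$H(B)=\int\eta(Q_x(B))\,M(dx).$$
Then $D(\nu_B)=H(B)/\nu(B)$. For $D$ we use the finiteness condition

**(F)** There is an exhaustion $(C_j)$ with $H(C_j)<\infty$ for all $j$.

Define two classes of measurable *bets* $u(\theta,x)$ against the formal posterior:
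$$\mathcal U_T=\{\varphi-Q\varphi:\ 0\le\varphi\le1\},\qquad \mathcal U_D=\{u\text{ bounded below}:\ Qe^u\le1\}.$$
A bet in $\mathcal U_T$ is a bounded payoff bought at its posterior price. A bet in $\mathcal U_D$ is the logarithm of a payoff whose posterior price is at most one. The frequentist gain of $u$ is $G_u(\theta)=E_\theta u(\theta,X)$. Set
$$\gamma_c(u)=\sup\{t:\ G_u\ge t\ \ \nu\text{-a.e. outside some compact set}\},$$
$$\gamma_\nu(u)=\sup\{t:\ \nu(G_u<t)<\infty\}.$$

**Theorem 1 (optimal approximation).** *Let $L=T$, or let $L=D$ and assume* (F). *Then*
$$L_q=\sup_{u\in\mathcal U_L}\gamma_c(u),\qquad L_m=\sup_{u\in\mathcal U_L}\gamma_\nu(u).$$
*There is a $q$-vague sequence with $L(\pi_n)\to L_q$ and a monotone sequence with $L(\pi_n)\to L_m$, both consisting of compactly supported priors. If* (F) *fails, then $D_m=D_t=\infty$.*

This strengthens the approximation theorem of [1]. The monotone sequence converges $q$-vaguely, its posteriors converge in KL divergence at every $x$, and its limiting mean error is the least possible in its class.

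Let $\Psi_T(\delta)=\delta(2-\delta)$ for $0\le\delta\le1$. Let $\Psi_D(d)$ be the solution $c\ge0$ of $c-\log(1+c)=d$, with $\Psi_D(\infty)=\infty$. Both functions are continuous, increasing and concave, and vanish at $0$.

**Theorem 2 (sharp cost of truncation).** *We have*
$$L_m\le L_t\le\Psi_L(L_m).$$
*More precisely, let $(C_n)$ be any exhaustion, with $H(C_n)<\infty$ if $L=D$. Then some exhaustion $K_n\supset C_n$ satisfies $\limsup L(\nu_{K_n})\le\Psi_L(L_m)$.*

*For every prescribed value $T_m\in(0,1)$, and every prescribed value $D_m\in(0,\infty)$, there is an example in which the corresponding upper bound is an equality.*

**Corollary 3 (characterization of permissibility).**

*(a) $\nu$ is TV-permissible if and only if there are no $u\in\mathcal U_T$ and $\varepsilon>0$ with $G_u\ge\varepsilon$ outside a set of finite $\nu$-measure. In that case $T(\nu_{K_n})\to0$ for some compact sets $K_n\uparrow\Theta$.*

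*(b) $\nu$ is KL-permissible if and only if* (F) *holds and there is no such bet in $\mathcal U_D$. In that case $D(\nu_{K_n})\to0$ along some exhaustion.*

*(c) $\nu$ is permissible if and only if it is KL-permissible and $\Theta$ is a countable union of compact sets with finite $H$.*

Strong inconsistency gives a bet in $\mathcal U_T$ with $G_u\ge\varepsilon$ everywhere. So Corollary 3 replaces the necessary condition of [3] by necessary and sufficient ones. It also shows that the KL notions of [2] and [3] differ only in whether the compact sets may miss a null set.

**Corollary 4 (subexponential priors).** *Suppose there are a locally bounded measurable $\rho:\Theta\to[0,\infty)$, a statistic $S$ and $a_0>0$ such that*
$$\int e^{-a\rho}\,d\nu<\infty\ \text{ for all }a>0,\qquad \sup_\theta E_\theta e^{a_0|S(X)-\rho(\theta)|}<\infty.$$
*Then $\nu$ is permissible. In particular, every improper Radon prior on $\mathbb R^d$ with $\log\nu(|\theta|\le r)=o(r)$ is permissible for the model $N(\theta,I_d)$.*

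In an *invariant model*, $\Theta$ is a noncompact group, $\nu$ is right Haar measure, and $X=(\theta Z,A)$. The law of $(Z,A)$ does not depend on $\theta$, and $Z$ has a conditional Haar density given the ancillary statistic $A$.

**Theorem 5 (invariant models).** *For an invariant model on an amenable group, the following are equivalent:*

*(i) $\nu$ is permissible;*

*(ii) $D(\pi)<\infty$ for at least one proper prior $\pi$;*

*(iii) $H(K)<\infty$ for every compact $K$.*

Below, $\mathrm{Ent}$ is Shannon entropy and $\lfloor\cdot\rfloor$ acts coordinatewise.

**Theorem 6 (location models).** *Let $X_i=\theta+Z_i$ for $1\le i\le N$, with the $Z_i$ independent with common density $f$ on $\mathbb R^d$. The flat prior is permissible if and only if*
$$\mathrm{Ent}\big(\lfloor Z_1\rfloor\ \big|\ Z_2-Z_1,\dots,Z_N-Z_1\big)<\infty.\tag{1}$$
*A sufficient condition is*
$$\int_1^\infty P(|Z_1|>t)^N\,\frac{dt}{t}<\infty.\tag{2}$$
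*If $d=1$ and $f$ is unimodal, then* (2) *is also necessary.*

For the symmetric density with $P(|Z_1|>t)=(\log(e+t))^{-\alpha}$, $\alpha>0$, the flat prior is therefore permissible exactly when $N\alpha>1$. For the symmetric density with
$$P(|Z_1|>t)=1/\log\log(e^e+t),$$
it is **not permissible for any sample size**. These densities are bounded, continuous, positive and unimodal, so every sample gives a proper posterior. Hence the conjecture of [2] is false. For the particular density considered in [2], permissibility holds exactly when $N\ge2$.

## 3. Preliminaries

For $0\le g\in L^1(\nu)$ define
$$T[g]=\int(g-Qg)_+\,dJ,\qquad D[g]=\int\Big(g\log\frac g{Qg}-g+Qg\Big)dJ.$$
If $\pi=g\nu/\nu(g)$, then $\pi_x=gQ_x/Qg(x)$ and $M_\pi=(Qg)M/\nu(g)$. Hence
$$L(\pi)=L[g]/\nu(g).$$
Both integrands are nonnegative, convex and positively homogeneous in the pair $(g,Qg)$. So $L[\cdot]$ is positively homogeneous and subadditive. With $p=Q_x(B)$, we have $T[1_B]=\int p(1-p)\,dM$ and $D[1_B]=H(B)$.

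For $\nu(C)<\infty$, put $b_T(C)=\nu(C)$ and $b_D(C)=H(C)+\nu(C)$. Then
$$0\le r\le1_C\quad\Longrightarrow\quad L[r]\le b_L(C).\tag{3}$$
This is clear for $T$. For $D$, we have $r\log r\le0$, and $\eta(p)+p$ increases on $[0,1]$. Therefore
$$Q\big(r\log(r/Qr)\big)\le\eta(Qr)\le\eta(Q_x(C))+Q_x(C),$$
and integration gives (3). By (3) and subadditivity, the class of sets with finite $\nu$ and finite $H$ is closed under measurable subsets and finite unions.

We use Gibbs' inequality $P(u)\le\mathrm{KL}(P\|P')+\log P'(e^u)$. Applying it, or the definition of $d_{TV}$, at each $x$ gives
$$\int G_u\,d\pi\le L(\pi)\qquad(u\in\mathcal U_L).\tag{4}$$

### A co-area inequality

Passing to level sets is the classical device behind Cheeger's inequality and Følner's condition. We need a sharp form for entropy.

**Lemma 7.** *If $g\ge0$ and $0<\nu(g)<\infty$, then*
$$\int_0^\infty L[1_{\{g>t\}}]\,dt\le\nu(g)\,\Psi_L\big(L[g]/\nu(g)\big).\tag{5}$$
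*Consequently, if $D[g]<\infty$, then $H(B)<\infty$ for every Borel set $B$ with $\inf_Bg>0$.*

*Proof.* Let $Y\ge0$ have mean one, and put $p(t)=P(Y>t)$. We claim that
$$\int_0^\infty p(1-p)\,dt\le\Psi_T\big(E(Y-1)_+\big),\qquad \int_0^\infty\eta(p)\,dt\le\Psi_D(E\,Y\log Y).\tag{6}$$
The first inequality is the classical comparison of the Gini and Pietra indices. The second integral is the cumulative residual entropy of [7].

Put $\delta=E(Y-1)_+$. Then $\int_1^\infty p=\delta$ and $\int_0^1p=1-\delta$. Jensen's inequality gives $\int_0^1p(1-p)\le\delta(1-\delta)$, and $\int_1^\infty p(1-p)\le\delta$. This proves the first inequality.

For the second, assume $d=E\,Y\log Y<\infty$ and put $c=\int\eta(p)\,dt$. Realize $Y$ as a nonincreasing function of a uniform variable $U$ on $(0,1)$. Then $\{Y>t\}=\{U<p(t)\}$ almost surely. Since $\eta(p)+p=\int_0^p\log(1/v)\,dv$, Tonelli's theorem gives
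$$1+c=E[Y\log(1/U)].$$
For $0<s<1$, Gibbs' inequality gives
$$s(1+c)\le d+\log E\,U^{-s}=d-\log(1-s).$$
So $c<\infty$. If $c>0$, take $s=c/(1+c)$ to obtain $c-\log(1+c)\le d$. This proves (6).

Apply (6) to $Y=g/Qg(x)$ under $Q_x$. Multiply by $Qg(x)$, integrate against $M$, and apply Jensen's inequality to $\Psi_L$ under the probability $(Qg)M/\nu(g)$. This gives (5).

If $D[g]<\infty$, then $H(\{g>t\})<\infty$ for almost every $t>0$. The last assertion now follows from (3). ∎

### A minimax lemma

Fix an exhaustion $(C_j)$, with $H(C_j)<\infty$ when $L=D$. Let $\mathcal G$ be the set of bounded probability densities with respect to $\nu$ that vanish outside some $C_j$.

**Lemma 8.** *For every nonempty convex $\mathcal C\subset\mathcal G$,*
$$\inf_{g\in\mathcal C}L[g]=\sup_{u\in\mathcal U_L}\ \inf_{g\in\mathcal C}\int gG_u\,d\nu.$$

Dualities of this type are familiar in the theory of coherence [5] and of growth-optimal betting [8]. Here (F) supplies the compactness needed for $D$.

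*Proof.* The inequality $\ge$ is (4). For the converse we use Fan's minimax theorem [9]: if $V$ is a compact convex subset of a Hausdorff topological vector space, $\mathcal C$ is convex, and $\Lambda:\mathcal C\times V\to\mathbb R$ is affine in each variable and continuous in the second, then $\inf_{\mathcal C}\max_V\Lambda=\max_V\inf_{\mathcal C}\Lambda$.

For $T$, take the weak\* compact set $V=\{\varphi\in L^\infty(J):0\le\varphi\le1\}$ and
$$\Lambda(g,\varphi)=\int(g-Qg)\varphi\,dJ=\int g\,G_{\varphi-Q\varphi}\,d\nu.$$
The maximum over $\varphi$ is $T[g]$, so the result follows.

For $D$, fix $0<\varepsilon<1$. Let $V$ be the convex set of $J$-classes of functions $u\ge\log\varepsilon$ with $Qe^u\le1$ $M$-a.e. Let $J_j$ be the restriction of $J$ to $\{\theta\in C_j\}$, which is a finite measure. Put $p_j(x)=Q_x(C_j)$. For $u\in V$,
$$\log\varepsilon\le u\le\log(1+p_je^u)+\log(1/p_j)\qquad J_j\text{-a.e.}$$
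Moreover,
$$\int p_je^u\,dJ_j\le\int p_j\,dM=\nu(C_j),\qquad \int\log(1/p_j)\,dJ_j=H(C_j)<\infty.$$
Thus the first term of the upper bound has a uniformly bounded exponential moment, and the second is a fixed integrable function. So $V$ is uniformly integrable in each $L^1(J_j)$.

View $V$ as a subset of the Fréchet space $\prod_jL^1(J_j)$. It is closed, as one sees by taking an almost everywhere convergent diagonal subsequence and applying Fatou's lemma. Being convex, it is weakly closed. By the Dunford–Pettis and Tychonoff theorems it is weakly compact.

For $g\in\mathcal G$, the map $\Lambda(g,u)=\int gu\,dJ$ is weakly continuous in $u$. Put
$$u_g=\log\big(\varepsilon+(1-\varepsilon)g/Qg\big),$$
with the ratio set to $1$ where $Qg=0$. Then $u_g\in V$ and $\Lambda(g,u_g)\ge D[g]+\log(1-\varepsilon)$. The minimax theorem gives $u\in V$ with
$$\inf_{g\in\mathcal C}\Lambda(g,u)\ge\inf_{g\in\mathcal C}D[g]+\log(1-\varepsilon).$$
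Choose a representative $u\ge\log\varepsilon$, and set it to $0$ on the $M$-null set where $Qe^u>1$. Then $u\in\mathcal U_D$. Let $\varepsilon\downarrow0$. ∎

## 4. Proof of Theorem 1

Write $\alpha=\sup_u\gamma_c(u)$ and $\beta=\sup_u\gamma_\nu(u)$. Both are nonnegative, since $u=0$ is a bet.

**Lower bounds.** Each $G_u$ is bounded below. So (4) gives, for any proper priors $\pi_n$,
$$\pi_n(K)\to0\text{ for all compact }K\quad\Longrightarrow\quad\liminf L(\pi_n)\ge\alpha,\tag{7}$$
$$\pi_n(B)\to0\text{ whenever }\nu(B)<\infty\quad\Longrightarrow\quad\liminf L(\pi_n)\ge\beta.\tag{8}$$

A $q$-vague sequence satisfies the hypothesis of (7), as in [1, Proposition 2.11]. Indeed, $\liminf a_n\ge\nu(\Theta)=\infty$, while $a_n\pi_n(K)$ is bounded. A monotone sequence satisfies the hypothesis of (8), since $\pi_n(B)\le\nu(B)/\nu(g_n)\to0$. Hence $L_q\ge\alpha$ and $L_m\ge\beta$.

An infinite lower bound is attained by any truncation sequence. So in each construction below we may assume that the relevant bound is finite.

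**The monotone construction.** For $v>0$, let $\mathcal C_v=\{h\in\mathcal G:h\le1/v\}$. Take any bet $u$ and any $t>\beta$. The set $\{G_u<t\}$ has infinite measure, so its intersection with some $C_j$ has measure at least $v$. The normalized indicator $h$ of this intersection lies in $\mathcal C_v$ and satisfies $\int hG_u\,d\nu\le t$. By Lemma 8,
$$\inf_{h\in\mathcal C_v}L[h]\le\beta.$$

Start with $j_1=1$. Given $j_n$, put $v_n=n(1+b_L(C_{j_n}))$ and choose $h_n\in\mathcal C_{v_n}$ with $L[h_n]\le\beta+1/n$. Choose $j_{n+1}>j_n$ so that $h_n$ vanishes outside $C_{j_{n+1}}$. Define $g_n=\max(v_nh_n,1_{C_{j_n}})$. Then
$$1_{C_{j_n}}\le g_n\le1_{C_{j_{n+1}}},\tag{9}$$
so $\pi_n=g_n\nu/\nu(g_n)$ is a monotone sequence. Also $\nu(g_n)\ge v_n$ and $0\le g_n-v_nh_n\le1_{C_{j_n}}$. Subadditivity and (3) give
$$L(\pi_n)\le\frac{v_nL[h_n]+b_L(C_{j_n})}{v_n}\le\beta+\frac2n.\tag{10}$$
Thus $L(\pi_n)\to\beta=L_m$.

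**The $q$-vague construction.** Choose increasing compact sets $E_n$ whose interiors cover $\Theta$. For any bet $u$ and any $t>\alpha$, the set $\{G_u<t\}\setminus E_n$ has positive measure. Lemma 8, applied to $\{h\in\mathcal G:h=0\text{ on }E_n\}$, therefore gives $h_n$ in this set with $L[h_n]\le\alpha+1/n$.

We combine a local part with a remote part, as in [10]. Put
$$w_n=n(1+b_L(C_n)),\qquad \tilde g_n=1_{C_n}+w_nh_n.$$
On each compact set $h_n$ eventually vanishes, so $\tilde g_n\nu\to\nu$ vaguely. As in (10), $L[\tilde g_n]/\nu(\tilde g_n)\le\alpha+2/n$. Thus $L_q=\alpha$, and this value is attained.

**Necessity of (F).** If $D_m<\infty$, then after passing to a subsequence some monotone sequence has $D[g_n]<\infty$ for all $n$. By Lemma 7, the sets $\{g_n>1/2\}$ have finite $H$. Their union has null complement. By inner regularity, each is a countable union of compact sets up to a null set. Finite unions of these compact sets give (F). ∎

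From now on we use (7) and (8) with $\alpha=L_q$ and $\beta=L_m$.

## 5. Proofs of Theorem 2 and the corollaries

### The upper bound

We may assume $L_m<\infty$. Take $g_n$ satisfying (9) and (10). Since $\int_0^1\nu(g_n>t)\,dt=\nu(g_n)$, inequality (5) gives a level set $B_n=\{g_n>t_n\}$, with $0<t_n<1$, such that
$$\nu(B_n)>0,\qquad L(\nu_{B_n})\le\Psi_L(L(\pi_n)).$$
By (9), $C_{j_n}\subset B_n\subset C_{j_{n+1}}$.

By inner regularity there are increasing compact sets $K^i$ with $C_{j_n}\subset K^i\subset B_n$ and $\nu(B_n\setminus K^i)\to0$. Then $Q_x(K^i)\uparrow p:=Q_x(B_n)$. Dominated convergence gives $L[1_{K^i}]\to L[1_{B_n}]$, with dominating function $p$ for $T$ and $\eta(p)+p$ for $D$.

So we can choose a compact $K_n$ of positive measure with
$$C_{j_n}\subset K_n\subset C_{j_{n+1}},\qquad L(\nu_{K_n})\le\Psi_L(L(\pi_n))+1/n.$$
These sets increase, and $K_n\supset C_n$ because $j_n\ge n$. Since $L(\pi_n)\to L_m$, the bound follows.

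### Sharpness for $D$

Fix $a>0$ and put $b=1+a$. On $\Theta=\mathbb R$, take $\nu(d\theta)=e^{-a\theta}d\theta$ and $X=\theta-Z$, with $Z$ standard exponential. Then $M(dx)=b^{-1}e^{-ax}dx$, and $Q_x$ has density $be^{-b(\theta-x)}1_{\theta>x}$.

Let $K$ be compact with positive measure, and put $p(x)=Q_x(K)$. This function is Lipschitz, and $p'=b(p-1_K)\le bp$ almost everywhere. It is positive exactly on a half-line $(-\infty,s)$, and near $-\infty$ it is a constant multiple of $e^{bx}$. In particular $H(K)<\infty$, so (F) holds.

Let $F(p)=p+\eta(p)$, so that $F'(p)=-\log p\ge0$. Almost everywhere on $(-\infty,s)$,
$$\big(e^{-ax}F(p)\big)'\le e^{-ax}\big(b\eta(p)-aF(p)\big)=e^{-ax}\big(\eta(p)-ap\big).$$
The function $e^{-ax}F(p)$ tends to zero at both ends of this half-line. Integration gives $H(K)\ge a\nu(K)$. Hence $D_t\ge a$.

Now let $\pi_n$ be uniform on $[-n,0]$. Its $\nu$-density is at most $1/n$, so (8) applies. On its support the posterior density is $e^{-(\theta-x)}/r_n(x)$, where
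$$r_n(x)=1-e^x\ \ (-n\le x\le0),\qquad r_n(x)=e^{x+n}(1-e^{-n})\ \ (x<-n).$$
The marginal density is $r_n/n$. Therefore
$$D(\pi_n)=a-\log b+\frac1n\int_{-\infty}^0\eta(r_n)\,dx=a-\log(1+a)+O(1/n).$$
So $D_m\le a-\log(1+a)$, and $a\le D_t\le\Psi_D(D_m)\le a$. It follows that
$$D_t=a,\qquad D_m=a-\log(1+a).$$
The latter takes every value in $(0,\infty)$.

### Sharpness for $T$

Fix $0<\delta<1$ and a positive integer $k_0$ with $\delta+\delta/k_0<1$. Let both parameter and observation range over $\{k_0,k_0+1,\dots\}$, and put $\nu(k)=k!$. Set $P_k(k+1)=\delta$, set $P_k(k-1)=\delta/k$ for $k>k_0$, and put the remaining mass at $k$. This kernel is reversible for $\nu$, so $Q_x=P_x$.

Let $K$ be a finite set whose maximum $n$ tends to infinity. Then $\nu_K(n)\to1$, $Q_{n+1}(K)\to0$ and $Q_n(K)\to1-\delta$. Hence
$$T(\nu_K)=E[1-Q_X(K)]\to\delta+(1-\delta)\delta.$$
So $T_t=\Psi_T(\delta)$.

Let $\pi_n$ be uniform on $\{n,\dots,2n\}$. Uniformly for $n<x<2n$, the masses at $(x-1,x,x+1)$ tend to $(\delta,1-\delta,0)$ under $\pi_{n,x}$, and to $(0,1-\delta,\delta)$ under $Q_x$. The other values of $x$ have total probability $O(1/n)$. So $T(\pi_n)\to\delta$, and (8) gives $T_m\le\delta$. Together with $T_t\le\Psi_T(T_m)$, this forces $T_m=\delta$. ∎

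### Proof of Corollary 3

By Theorem 1, TV-permissibility is equivalent to $T_m=0$. Likewise, KL-permissibility is equivalent to $D_m=0$, which implies (F). The formula for $L_m$ gives the criteria in (a) and (b), and Theorem 2 gives the truncations. In (a) we may choose $C_n\uparrow\Theta$.

The covering condition in (c) allows the same choice for $D$, so the conditions in (c) are sufficient. They are necessary because $D(\nu_{K_n})\to0$ implies $H(K_n)<\infty$ for large $n$. ∎

### Proof of Corollary 4

We use exponential weights, as in Brooks's spectral estimates from volume growth. Let $R$ be the supremum in the hypothesis. For $0<a\le a_0$, put $g=e^{-a\rho}$, $h=e^{-aS}$ and $\pi=g\nu/\nu(g)$. Under the joint law determined by $\pi$,
$$E\frac{h(X)}{Qg(X)}=\frac{M(h)}{\nu(g)}=E\frac{h(X)}{g(\theta)}.$$
Put $W=S(X)-\rho(\theta)$. Jensen's inequality gives
$$D(\pi)=E\log\frac gh+E\log\frac h{Qg}\le aEW+\log Ee^{-aW}\le\frac{2a}{a_0}\log R.$$
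Letting $a\downarrow0$ gives a monotone sequence with $D\to0$. Since $g$ is bounded away from zero on compact sets, Lemma 7 shows that every compact set has finite $H$. Now apply Corollary 3(c).

For the normal model, take $\rho(\theta)=|\theta|$ and $S(x)=|x|$. ∎

## 6. Invariant and location models

### Proof of Theorem 5

Let $\lambda(B)=\nu(B^{-1})$ be left Haar measure. Let $q(z|a)$ be the $\lambda$-density of $Z$ given $A=a$. The likelihood of $x=(y,a)$ is $q(\theta^{-1}y|a)$. A change of variables shows that $0<m(x)<\infty$, and that under $Q_{y,a}$ the variable $\theta^{-1}y$ has density $q(\cdot|a)$.

For convex $\ell$ and $\pi=g\nu$, put
$$I_\ell(\pi)=\int Qg\;\ell(g/Qg)\,dJ.$$
The choices $\ell(r)=(r-1)_+$ and $\ell(r)=r\log r$ give $T$ and $D$.

Let $Z'$ be a conditionally independent copy of $Z$ given $A$, and let $\theta\sim\pi$ be independent of $(Z,Z',A)$. Apply the bijection $(\theta,y,a)\mapsto(\theta^{-1}y,y,a)$. It shows that $I_\ell(\pi)$ is the $\ell$-divergence between the laws of
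$$(Z,\theta Z,A)\quad\text{and}\quad(Z',\theta Z,A).\tag{11}$$
Multiplying the middle coordinate on the left by an independent variable of law $\sigma$ is a Markov kernel. The data-processing inequality therefore gives
$$I_\ell(\sigma*\pi)\le I_\ell(\pi)\qquad\text{for every probability }\sigma.\tag{12}$$

**(i)⇒(ii)** is immediate.

**(ii)⇒(iii).** Lemma 7 and inner regularity give a compact $K$ with $\nu(K)>0$ and $H(K)<\infty$. Let $C$ be any nonempty compact set. Put $F=CK^{-1}$, and let $\sigma$ be normalized left Haar measure on $F$. At $\theta\in C$, the $\nu$-density of $\sigma*\nu_K$ is
$$\int\frac{1_{sK}(\theta)}{\nu(sK)}\,\sigma(ds)\ge\frac{\lambda(\theta K^{-1})}{\lambda(F)\nu(FK)}=\frac{\nu(K)}{\lambda(F)\nu(FK)}>0.$$
By (12), $D(\sigma*\nu_K)<\infty$. Lemma 7 now gives $H(C)<\infty$.

**(iii)⇒(i).** By Reiter's characterization of amenability [11], there are probabilities $\sigma_n$ with Haar densities such that $d_{TV}(\sigma_n*\delta_z,\sigma_n)\to0$ for every $z$. Fix a compact $K$ of positive measure. Put $\kappa=\nu_K$ and $\pi_n=\sigma_n*\kappa$.

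The second triple in (11) has the same law as $(Z,\theta Z',A)$. Let $\xi\sim\kappa$ be independent of $(Z,Z',A)$. Conditioning on $(\xi,Z,Z',A)$ and using dominated convergence gives
$$T(\pi_n)\le E\,d_{TV}(\sigma_n*\delta_{\xi Z},\ \sigma_n*\delta_{\xi Z'})\to0.$$

For $R\ge1$, the function $\ell_R(r)=r\log^+(r/R)$ is convex, and
$$r\log r=r\log\min(r,R)+\ell_R(r)\le R(r-1)_++\ell_R(r).$$
By (12),
$$D(\pi_n)\le R\,T(\pi_n)+I_{\ell_R}(\kappa).$$
Since $D(\kappa)<\infty$, dominated convergence gives $I_{\ell_R}(\kappa)\to0$ as $R\to\infty$. Hence $D(\pi_n)\to0$.

It remains to deduce $D_m=0$. We have $\nu(sB)=\chi(s)\nu(B)$ for a positive homomorphism $\chi$. Choose $s_i$ leaving every compact set. Replacing $s_i$ by $s_i^{-1}$ where needed, assume $\chi(s_i)\ge1$. If $C$ is compact and $\nu(B)<\infty$, then
$$\nu(C\cap s_i^{-1}B)\le\nu(s_iC\cap B)\to0.$$
For fixed $n$, the prior $\pi_n$ is tight and absolutely continuous, so $(\delta_{s_i}*\pi_n)(B)\to0$ as $i\to\infty$. By (8) and (12), $D_m\le D(\pi_n)$ for every $n$. Thus $D_m=0$, and Corollary 3(c) gives (i). ∎

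### Proof of Theorem 6

Put $A=(Z_2-Z_1,\dots,Z_N-Z_1)$. The data are equivalent to $(\theta+Z_1,A)$, which is an invariant model on the amenable group $\mathbb R^d$.

**The criterion (1).** Take $K=[0,1]^d$. Splitting the integral over $y$ into unit cubes gives
$$H(K)=E\int_{\mathbb R^d}\eta\big(P(Z_1\in y-K\mid A)\big)\,dy=\int_{[0,1)^d}\mathrm{Ent}(\lfloor Z_1-v\rfloor\mid A)\,dv.$$
Each of $\lfloor Z_1-v\rfloor$ and $\lfloor Z_1\rfloor$ determines the other up to $2^d$ possibilities. So each conditional entropy is at most the other plus $d\log2$. Thus (1) is equivalent to $H(K)<\infty$. By Theorem 5, this is equivalent to permissibility.

**Sufficiency of (2).** The integral in (2) equals $E\log^+\min_i|Z_i|$. Let $I$ be the first index attaining the minimum. Given $A$, $I$ and $\lfloor Z_I\rfloor$, the vector $\lfloor Z_1\rfloor$ has at most $2^d$ possible values. Therefore
$$\mathrm{Ent}(\lfloor Z_1\rfloor\mid A)\le d\log2+\log N+\mathrm{Ent}(\lfloor Z_I\rfloor).$$
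Compare the law of $\lfloor Z_I\rfloor$ with the probability on $\mathbb Z^d$ proportional to $(1+|j|)^{-d-1}$. Nonnegativity of KL divergence gives
$$\mathrm{Ent}(\lfloor Z_I\rfloor)\le c_d+(d+1)E\log(1+|\lfloor Z_I\rfloor|),$$
which is finite under (2).

**Necessity of (2) for unimodal $f$ on $\mathbb R$.** A translation affects neither permissibility nor (2), so place the mode at $0$. Khinchine's theorem [12, V.9] gives $Z_i=U_iV_i$, with all the factors independent and each $U_i$ uniform on $(0,1)$. Here $V_i\ne0$ almost surely, because $Z_i$ has a density.

Given $V=(V_i)$, the vector $(Z_i)$ is uniform on a box. Given also $A$, the variable $Z_1$ is uniform on an interval, obtained by intersecting the box with a line parallel to $(1,\dots,1)$. Let $\ell$ be the length of this interval, and put $W=\min_i\min(U_i,1-U_i)$.

Adding the same number of modulus less than $W\min_i|V_i|$ to every $Z_i$ keeps the vector in the box. Hence $\ell\ge W\min_i|Z_i|$. Each value of $\lfloor Z_1\rfloor$ has conditional probability at most $\min(1,1/\ell)$. So
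$$\mathrm{Ent}(\lfloor Z_1\rfloor\mid A)\ge\mathrm{Ent}(\lfloor Z_1\rfloor\mid A,V)\ge E\log^+\ell\ge E\log^+\min_i|Z_i|-E\log(1/W).$$
The last expectation is finite, so (1) implies (2). ∎

## 7. The two optima in Theorem 1 can differ

Let $X\sim N(\theta,1)$ and $\nu(d\theta)=w(\theta)\,d\theta$, where
$$w(\theta)=e^\theta\ \ (\theta\ge0),\qquad w(\theta)=(1+\theta^2)^{-1}\ \ (\theta<0).$$
We show that $D_q=T_q=0$ but $T_m>0$. The function $\log w$ is 1-Lipschitz. For each compact interval $K$ of positive length, $-\log Q_x(K)=O(1+x^2)$, so (F) holds.

Take $\pi_n=N(-n^2,n)$. Let $Z$ be standard normal and independent of $\theta\sim\pi_n$. Comparing both posteriors with $N(x,1)$, and then applying Jensen's inequality, gives
$$D(\pi_n)=\tfrac12\log\big(1+\tfrac1n\big)+E\log\frac{m(X)}{w(\theta)}\le\tfrac12\log\big(1+\tfrac1n\big)+\log E\frac{w(\theta+\sqrt2Z)}{w(\theta)}.$$
The last ratio tends to $1$ in probability and is bounded by $e^{\sqrt2|Z|}$. So $D(\pi_n)\to0$, and $T(\pi_n)\to0$ by Pinsker's inequality. By (7), $D_q=T_q=0$. By (4), there is no strong inconsistency.

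Now take $u=\varphi-Q\varphi$ with $\varphi=1_{\{\theta\le x\}}$. As $x\to+\infty$, we have $w(x+y)/w(x)\to e^y$, dominated by $e^{|y|}$. Hence $d_{TV}(Q_x,N(x+1,1))\to0$, and
$$G_u(\theta)\to\tfrac12-\Phi(-1)>0\qquad(\theta\to+\infty),$$
where $\Phi$ is the standard normal distribution function. Every half-line $(-\infty,r]$ has finite $\nu$-measure, so Theorem 1 gives $T_m\ge\frac12-\Phi(-1)$.

This prior is therefore free of strong inconsistency and is a $q$-vague limit with vanishing mean KL error, yet it is not TV-permissible. The sets of finite measure in Corollary 3 cannot be replaced by compact sets.
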